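\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Flat foldings of polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every polyhedron can be folded flat. Boxes with dividers, honeycombs and foams have edges along which three or more walls meet, and the flattening theorems for surfaces do not apply to them. Demaine and O'Rourke asked whether every such polyhedral complex can be flattened.

We prove that it can. Any finite two-dimensional complex which embeds in $\R^3$, with an arbitrary polyhedral metric, has a piecewise isometric map into the plane which uses finitely many creases and whose layers do not cross. The proof is constructive, and it places all edges of the complex on one line.
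\end{abstract}

\maketitle

\section{Introduction}

An empty cardboard box can be crushed flat. In the idealized version of this experiment the material may be creased and stacked in layers, but it may not stretch, tear or pass through itself. Now glue dividers into the box. A crease which reaches a junction of three walls has to be accommodated by all of them. Each closed compartment must collapse, and its walls are shared with other compartments which must collapse too. Is a flat state still possible?

If the material may pass through itself, the answer is classical. By Zalgaller's theorem, every two-dimensional polyhedral space has a piecewise isometric map into the plane \cite{Z,PY}. The difficulty lies in avoiding crossings. For spheres and disks this was achieved by the disk-packing method of Bern, Demaine, Eppstein and Hayes \cite{BDEH}, see \cite[Chapter 18]{DO}. Bern and Hayes \cite{BH} extended the result to all compact orientable surfaces. Convex polyhedra can even be flattened by a continuous motion \cite{INV}. So can all polyhedral surfaces in $\R^3$, if infinitely many creases are allowed \cite{A2}.

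These theorems concern manifolds. The question for complexes was posed by Demaine and O'Rourke \cite[Chapter 26]{DO}. The results on non-manifold complexes that we know of treat a single vertex with prescribed creases \cite{A1,C}.

A simple example shows the effect of a junction. The method of \cite{A2} slices a surface by parallel planes and keeps each cross-section rigid. Let three rectangles meet along an edge at angles $2\pi/3$, and let a perpendicular cross-section stay fixed in the plane, with its center at $0$ and its legs in the unit directions $u_1,u_2,u_3$. With finitely many creases, a point of the common edge at a small distance $h>0$ from the center must go to a point $p$ with $|p|=h$. Since distances do not increase, $\langle p,u_i\rangle\geq0$ for all $i$. This forces $p=0$, a contradiction.

Here we answer the question affirmatively for all complexes, with finitely many creases.

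\section{The set-up and the main results}

The objects to be folded are the following:
\begin{equation}\tag{S}\label{S}
\left[~\mbox{\begin{minipage}{0.87\textwidth}
$Y$ is a finite simplicial complex of dimension at most $2$. Each simplex carries the metric of a Euclidean simplex, and these metrics agree on intersections. The triangles of $Y$ are called \emph{faces}.
\end{minipage}}\right.
\end{equation}
Any number of faces may meet along an edge, and the links of vertices are arbitrary. Every finite union of polygons in $\R^3$ becomes such a complex after triangulation. As is customary \cite{BH,E}, we express the absence of crossings by approximation:
\begin{equation}\tag{F}\label{F}
\left[~\mbox{\begin{minipage}{0.87\textwidth}
A \emph{flat folding} of $Y$ is a continuous map $f:Y\to\R^2$ which is isometric on every simplex of some finite subdivision of $Y$. It is \emph{non-crossing} if $(f,0)$ is a uniform limit of continuous injective maps $Y\to\R^3$.
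\end{minipage}}\right.
\end{equation}

\begin{theorem}\label{main}
Assume (\ref{S}), and let $Y$ have a piecewise linear, not necessarily isometric, embedding in $\R^3$. Then $Y$ has a non-crossing flat folding $f$. Moreover, one can require that:
\begin{itemize}
\item[(i)] $f$ maps all edges of $Y$ into one line,
\item[(ii)] the diameter of $f(Y)$ is smaller than a given positive number.
\end{itemize}
\end{theorem}

In particular, every polyhedral complex in $\R^3$ can be flattened. Conversely, (\ref{F}) provides a topological embedding of $Y$. For $2$-complexes in $\R^3$, topological and piecewise linear embeddability are equivalent (see \cite{MSTW}), and this property is decidable \cite{MSTW} and NP-hard \cite{MRST}. Hence:

\begin{corollary}
A complex as in (\ref{S}) has a non-crossing flat folding if and only if it embeds in $\R^3$. This property does not depend on the metric. It is algorithmically decidable, and NP-hard.
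\end{corollary}

We use coordinates $(x,y,z)$ in $\R^3$. The folding takes values in the $(x,y)$-plane, while $z$ separates the layers and is subject to no metric constraint. Much of the work takes place in the plane $\Pi=\{y=0\}$. There, \emph{horizontal} means parallel to the $x$-axis, and \emph{right} is the direction of increasing $x$. We call $|y|$ the \emph{height}. The construction has five steps:
\begin{itemize}
\item[(i)] subdivide $Y$ so that it lies over a black and white triangulation of the plane;
\item[(ii)] draw the edges in $\Pi$ so that $x$ is piecewise isometric along them;
\item[(iii)] extend such boundary values over a convex polygon;
\item[(iv)] fold the black faces into $y\geq0$ and the white faces into $y\leq0$, giving different faces different heights;
\item[(v)] show that the faces can then be nested without intersections.
\end{itemize}
Placing the edges on a line and folding each face separately is the scheme of \cite{L,BDEH,BH}. Step (iii) is Lang's universal molecule \cite{L,BS}. The new ingredients are the subdivision and the drawing, which make the nesting possible for an arbitrary complex.

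\section{Proof of Theorem \ref{main}. Step 1: a checkerboard subdivision}

The conclusion of Theorem \ref{main} passes to subcomplexes, so we may enlarge and subdivide $Y$.

\begin{lemma}\label{base}
We may assume that there are a triangulation $B$ of a planar triangle and a simplicial map from $Y$ into the interior of $B$, injective on each simplex, such that:
\begin{itemize}
\item[(i)] every edge of $Y$ lies in a face, and every vertex has a connected link;
\item[(ii)] the triangles of $B$ are black or white, and two triangles with a common side have different colors;
\item[(iii)] the faces over each triangle of $B$, and the edges over each edge of $B$, are linearly ordered by a relation $\prec$; if $\sigma\prec\tau$, and the edges $e\subset\sigma$, $e'\subset\tau$ lie over the same edge of $B$, then $e\preceq e'$;
\item[(iv)] some black triangles are declared \emph{thin}, and for each vertex $b$ of $B$, all faces over the thin triangles at $b$ have the same angle $\alpha_b$ at their corners over $b$;
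\item[(v)] each vertex $b$ belongs to a chosen thin triangle $\Delta_b$, such that every edge of $Y$ over one of the two sides of $\Delta_b$ at $b$ lies in exactly one face over $\Delta_b$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} After subdivision, $Y$ is a subcomplex of a triangulated cube. After one more barycentric subdivision, every simplex with all vertices in $Y$ belongs to $Y$. A triangle outside $Y$ then has at most one side in $Y$. Give all edges outside $Y$ one common length, larger than the lengths in $Y$. This extends the metric to the $2$-skeleton of the cube. We take this skeleton as the new $Y$. It satisfies (i), and so do its subdivisions.

\emph{Step 2.} Choose a linear projection $\R^3\to\R^2$ which is injective on every face. Triangulate a large triangle so that the image of every simplex is a subcomplex, and pull this triangulation $B_0$ back to $Y$. Distinct simplices over the same simplex of $B_0$ are graphs of affine functions which differ at all interior points. The order of these functions gives (iii).

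Pass to the barycentric subdivisions. Color each triangle by the orientation of its vertices, listed as: vertex of $B_0$, edge midpoint, triangle center. This gives (ii). Every vertex is now an endpoint of an edge which runs inside a triangle of $B_0$. Each edge of $Y$ over such an edge lies in exactly one face of each color.

\emph{Step 3.} Fix a small $\alpha>0$. In each black triangle $v_1v_2v_3$, let $m_i$ be the apex of the isosceles triangle with base angles $\alpha$, built inwards on the side opposite to $v_i$. The triangle splits into seven:
\begin{itemize}
\item[--] the three isosceles triangles, which we declare black and thin;
\item[--] the three triangles $v_im_jm_k$ with $\{i,j,k\}=\{1,2,3\}$, which we declare white;
\item[--] the triangle $m_1m_2m_3$, which we declare black.
\end{itemize}
Do this in the plane, and also in every face over a black triangle, using the metric of that face. Redefine the map to be simplicial, and let the new simplices inherit their order. Then (ii) and (iii) persist. Property (iv) holds with $\alpha_b=\alpha$ at the old vertices and $\alpha_b=\pi-2\alpha$ at the new ones.

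At a new vertex, let $\Delta_b$ be the only thin triangle containing it. At an old vertex, take the thin triangle built on the edge found in Step 2. This gives (v).
\end{proof}

A face has the color of the triangle below it. It is \emph{thin} if that triangle is thin, and \emph{ordinary} otherwise. For two faces over the same triangle, we say that $\sigma$ is \emph{inner} to $\tau$ if they are black and $\sigma\prec\tau$, or if they are white and $\tau\prec\sigma$. A corner of a face over $b$ is \emph{special} if the face lies over $\Delta_b$, and \emph{regular} otherwise. Only thin faces have special corners.

\section{Proof of Theorem \ref{main}. Step 2: drawing the edges}

Let $a$ be the least value of $\sin(\alpha/2)$ over all angles $\alpha$ of the faces. For a small scale $t>0$, put:
\[
\kappa=\frac a8,\qquad r_b=t\cot\frac{\alpha_b}2,\qquad r=\min_b r_b,\qquad \omega=\frac{\kappa a r}2 .
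\]
Give the thin faces distinct \emph{levels} $t_\tau\in(t,(1+\kappa)t)$, so that inner faces have smaller levels and the ratios $t_\tau/t$ do not depend on $t$. For $\tau$ over $\Delta_b$, put:
\[
r_{\tau,b}=t_\tau\cot\frac{\alpha_b}2\in\big(r_b,(1+\kappa)r_b\big).
\]

We represent the edges of $Y$ by pairwise disjoint polygonal arcs in $\Pi$, called \emph{strands}. No side of a strand is parallel to the $z$-axis. The strands are constructed as follows.

\smallskip
\noindent\textbf{1.} Place $B$ in $\Pi$. Replace each edge of $B$ by a \emph{bundle} of parallel strands, one for each edge of $Y$ over it. Arrange them so that $\prec$ increases from the black side to the white side. Erase the strands in a small disk around each vertex $b$. They reach this disk in a cyclic order, which we cut open at $\Delta_b$. Thus the first and the last bundle lie over the sides of $\Delta_b$. We call the remaining ones the middle bundles.

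\smallskip
\noindent\textbf{2.} In this disk choose a segment of a line $x=x_b$, called the \emph{gate} of $b$. Prolong the strands so that they start at distinct interior points of the gate, in the above order, and leave it to the right. Let $s$ be the total variation of $x$ along a strand, measured from the gate. The part $s\leq(1+2\kappa)r_b$ is called a \emph{stub}.

The stubs in the middle bundles are horizontal. A strand in the first or last bundle is an edge of exactly one face $\tau$ over $\Delta_b$. It is horizontal for $s\leq r_b/2$ and moves to the right until $s=r_{\tau,b}$. There it turns back, on the side away from the middle bundles, and runs horizontally to the left past the end of the gate. These turns can be nested, because the strands of inner faces start nearer to the ends of the gate and turn earlier. The sector of $\Delta_b$ now lies to the left of the gate, and all other sectors at $b$ open to the right.

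\smallskip
\noindent\textbf{3.} Carry out items 1 and 2 for $t=1$, with $B$ drawn large, and dilate the picture by the factor $t$. The variation of $x$ along each strand is then $O(t)$.

\smallskip
\noindent\textbf{4.} Immediately after each of the two stubs of a strand, insert a zigzag of width at most $\omega$ in $x$. Its passes are stacked in the $z$-direction, inside a narrow rectangle which meets no other strand. Choose the width and the number of passes so that the total variation of $x$ along the strand equals the length of the edge, each zigzag supplying half of the deficit. For small $t$, each zigzag accounts for at least a third of that length.

\smallskip
We identify every edge with its strand by matching arclength with the variation of $x$. Then $x$ is a continuous, piecewise isometric function on the $1$-skeleton of $Y$. It equals $x_b$ at the vertices over $b$.

We next associate regions of $\Pi$ with a face $\tau$. At a regular corner, join the two strands of $\tau$ along the gate. At a special corner, delete their parts $s<r_{\tau,b}$ and join the two turning points by a segment, called the \emph{mouth}. The resulting simple polygon bounds a closed disk $D_\tau$. At a special corner, the deleted parts, the mouth and a segment of the gate bound a disk $N_{\tau,b}\subset D_\tau$, called the \emph{notch}.

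\begin{lemma}\label{pos}
Let $\sigma\neq\tau$ be faces of the same color.
\begin{itemize}
\item[(i)] If $\sigma$ is inner to $\tau$, then $D_\sigma\subset D_\tau$. If both lie over $\Delta_b$, then $N_{\tau,b}\cap D_\sigma$ is the part $s\leq r_{\sigma,b}$ of $N_{\tau,b}$, and it lies in $N_{\sigma,b}$.
\item[(ii)] If $\sigma,\tau$ lie over different triangles, then $D_\sigma\cap D_\tau=\emptyset$ unless one of them, say $\tau$, lies over some $\Delta_b$ and the other has a corner over $b$. In that case the intersection is the part $s\leq r_{\tau,b}$ of the rectangle between the stubs of $\sigma$, and it lies in $N_{\tau,b}$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from Lemma \ref{base} (iii), the order within the bundles, and the nesting of the turns. In (ii) the two triangles have no common side, so their regions are bounded by different bundles. They can therefore overlap only in the disk around a common vertex, where item 2 gives the stated picture.
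\end{proof}

For a polygonal disk $D\subset\Pi$, let $T(D)$ be the set of connected components of its intersections with the lines $x=\mathrm{const}$, and let $\psi:D\to T(D)$ be the quotient map. Then $T(D)$ is a finite tree. We give it the length metric $d$ for which $x$ is isometric on each edge. The distance between the images of two points is at most the variation of $x$ along any path joining them in $D$.

Let $T_\tau$ be the tree $T(D_\tau)$ with the segment $T(N_{\tau,b})$ attached at each mouth. The strands define a continuous, piecewise isometric map
\[
\gamma:\partial\tau\to T_\tau,\qquad x\circ\gamma=x.
\]
All but finitely many points of $T_\tau$ have exactly two preimages under $\gamma$.

At a corner over $b$, the two edges of $\tau$ have the same image for $s\leq s_1$, where:
\[
s_1=r_b\ \text{ if $\tau$ is ordinary},\qquad s_1=(1+2\kappa)r_b\ \text{ if $\tau$ is thin}.
\]
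For a regular corner of a thin face, this uses the fact that both its edges lie in middle bundles. We call this common image the \emph{branch} of the corner, and use $s\in[0,s_1]$ as a coordinate on it. If the corner has angle $\alpha$, we write $\mu=\tan(\alpha/2)\geq a$.

Put $w_\tau=(1+\kappa)t$ for thin faces and $w_\tau=ar/2$ for ordinary faces. Let $\tau'\subset\tau$ be the triangle of points at distance at least $w_\tau$ from $\partial\tau$. Its corners project orthogonally to the points $s=s_0$ of the adjacent edges, where $s_0=w_\tau/\mu$. By Lemma \ref{base} (iv):
\begin{equation}\label{s0}
s_0\leq r_b/2\ \text{ if $\tau$ is ordinary},\qquad s_0=(1+\kappa)r_b\ \text{ if $\tau$ is thin}.
\end{equation}
Since $s_0<s_1$, we may define $\gamma':\partial\tau'\to T_\tau$ as the value of $\gamma$ at a nearest point of $\partial\tau$.

\begin{lemma}\label{short}
For small $t$, we have $d(\gamma'(p),\gamma'(p'))\leq|p-p'|$ for all $p,p'\in\partial\tau'$.
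\end{lemma}

\begin{proof}
This is clear if $p,p'$ lie on one side. Otherwise their sides meet at a corner, over some $b$. Let $s\leq s'$ be the distances of their projections on $\partial\tau$ from that corner of $\tau$. The law of cosines gives:
\[
|p-p'|\geq\max\big\{s'-s,\ a(s+s'-2s_0)\big\}.
\]
If $s\leq s_1$, then the tree distance is at most $s'-s$, and we are done.

A path in $D_\tau$ can bypass a zigzag without following its passes. It can also reach any point of the zigzag from the end of the stub with variation at most $2\omega$. Hence $\gamma(\partial\tau)$ has diameter $O(t)$. This settles the case in which $s'$ is at least a third of the shortest edge length of $Y$.

In the remaining case $s,s'>s_1$, and both projections lie on the stubs at this corner or on the adjacent zigzags. By (\ref{s0}), the tree distance is at most:
\[
4\omega\leq2a\kappa r_b=2a(s_1-s_0)\qquad\text{if $\tau$ is thin},
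\]
\[
4\kappa r_b+4\omega\leq ar_b\leq2a(s_1-s_0)\qquad\text{if $\tau$ is ordinary}.
\]
Both bounds are at most $a(s+s'-2s_0)$.
\end{proof}

From now on, $t$ is fixed.

\section{Proof of Theorem \ref{main}. Step 3: folding a polygon over a tree}

Let $P$ be a convex polygon and $(T,d)$ a finite metric tree. A continuous map $(q,h):P\to T\times[0,\infty)$ is called piecewise isometric if it maps every triangle of some triangulation of $P$ isometrically into $J\times[0,\infty)$, for an edge $J$ of $T$. Apart from the finitely many images of vertices, each point of $T$ then has as its preimage under $q$ a compact one-dimensional manifold, whose boundary is its intersection with $\partial P$. A statement about \emph{generic} fibers will mean one that holds for all but finitely many fibers.

The next construction is due to Lang \cite{L}, and was analyzed by Bowers and Streinu \cite{BS}. We prove it in the form that we need: the boundary map may turn back in the middle of a side, and the fibers must be controlled.

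\begin{lemma}\label{fill}
Let $\gamma:\partial P\to T$ be piecewise isometric and satisfy:
\begin{equation}\label{lang}
d(\gamma(p),\gamma(p'))\leq|p-p'|\qquad\text{for all }p,p'\in\partial P.
\end{equation}
Then $(\gamma,0)$ extends to a piecewise isometric map $(q,h):P\to T\times[0,\infty)$, such that the generic fibers of $q$ contain no closed curves.
\end{lemma}

\begin{proof}
\emph{Step 1.} Mark $n$ points of $\partial P$, including the corners, so that $\gamma$ is isometric between consecutive marks. We use induction on $n$. Call a pair of marks \emph{tight} if equality holds in (\ref{lang}). Consecutive pairs are tight.

If $p$ moves along a line and $c$ along a geodesic of $T$, both with unit speed, then $d(c,c')^2-|p-p'|^2$ is a convex function of time, for any fixed $c'$ and $p'$. Indeed, at time $u$ we have $d(c,c')=|u-u_0|+k$ for some $u_0$ and some $k\geq0$. Consequently, it suffices to verify (\ref{lang}) for pairs of marks.

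\emph{Step 2.} Suppose that a non-consecutive pair is tight. If its chord lies in $\partial P$, then $\gamma$ is isometric on the chord, and we discard the marks inside it.

Otherwise, map the chord isometrically onto the corresponding geodesic of $T$. It divides $P$ into two polygons with fewer marks, and both satisfy (\ref{lang}) by Step 1. Extend over each of them by induction. A generic fiber crosses the chord at most once. A closed curve in it would therefore lie in one of the two polygons, which is excluded.

\emph{Step 3.} Suppose that no such pair exists, as is the case for $n=3$. For a mark $p$ with interior angle $\alpha_p\leq\pi$, let $p(u)$ be the point on its bisector at distance $u$ from the adjacent sides. Its projections on these sides lie at distance $\rho_p=u\cot(\alpha_p/2)$ from $p$. Let $p^\pm$ be the neighboring marks, and let $m_p$ be the length of the common part of the geodesics from $\gamma(p)$ to $\gamma(p^\pm)$. By (\ref{lang}), $m_p>0$ at every corner.

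Consider the following conditions, for all marks $p,p'$:
\begin{itemize}
\item[(a)] $\rho_p+\rho_{p^+}\leq|p-p^+|$;
\item[(b)] $\rho_p\leq m_p$, so that both projections of $p(u)$ have the same image $c_p(u)\in T$;
\item[(c)] $d(c_p(u),c_{p'}(u))\leq|p(u)-p'(u)|$.
\end{itemize}
Under (a) and (b), consecutive pairs give equality in (c). Hence the conditions hold on a maximal interval $[0,u^*]$, with $0<u^*<\infty$.

The points $p(u^*)$ span a convex polygon $P^*$, possibly degenerate. The rest of $P$ is tiled by the trapezoids $p\,p^+p^+(u^*)\,p(u^*)$. On each trapezoid, let $h$ be the distance to the base, and let $q$ be the value of $\gamma$ at the foot of the perpendicular. By (b), these maps agree along the bisectors. By (c) and Step 1, the restriction of $q$ to $\partial P^*$ satisfies (\ref{lang}). If $P^*$ is a segment or a point, this shows that $q$ is well defined there, and the extension is complete.

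Let $P^*$ be non-degenerate. If (a) is an equality at $u^*$ for some $p$, then $P^*$ has fewer marks. Otherwise (b) is strict at every corner. Indeed, if $\rho_p=m_p$, then $c_p$ lies on the geodesic from $c_{p^-}$ to $c_{p^+}$, and at $u=u^*$ we get:
\[
d(c_{p^-},c_{p^+})=|p^-(u)-p(u)|+|p(u)-p^+(u)|>|p^-(u)-p^+(u)|,
\]
contrary to (c). By the maximality of $u^*$, some non-consecutive pair of $P^*$ is then tight. Thus the induction hypothesis or Step 2 provides an extension over $P^*$, and we add $u^*$ to its second component.

Every point of a trapezoid is joined to $\partial P$ within its fiber. So a closed component of a generic fiber would have to lie in $P^*$, where there are none.
\end{proof}

\section{Proof of Theorem \ref{main}. Step 4: folding the faces}

Fix a face $\tau$. On $\tau\setminus\tau'$, let $h$ be the distance to $\partial\tau$, and let $q$ be the value of $\gamma$ at a nearest point of $\partial\tau$. By Lemma \ref{short}, we may apply Lemma \ref{fill} to $\tau'$, $\gamma'$ and the tree $\gamma'(\partial\tau')$. Adding $w_\tau$ to the resulting second component, we obtain a piecewise isometric map:
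\[
(q,h):\tau\to T_\tau\times[0,\infty).
\]
A generic fiber of $q$ has two endpoints and no closed components, so it is a single arc. Over a point $s<s_0$ of a branch, the fiber consists of two perpendiculars of length $\mu s$ which meet on the bisector.

The thin faces already have levels. List the ordinary faces so that inner ones come first. Choose angles $\theta_\tau>0$ which grow at least fourfold along this list. Then choose levels $t_\tau>0$ which increase along it. For every face, thin or ordinary, choose $t_\tau^+>t_\tau$, smaller than $w_\tau$ and than all levels exceeding $t_\tau$. We take the angles, and then the levels, of the ordinary faces so small that:
\begin{equation}\label{par}
\tan3\theta_\tau<\frac a2,\qquad t_\tau^+<\frac r4\sin\theta_\tau .
\end{equation}

Let $\zeta_\tau$ be the identity on $[0,t_\tau^+]$, and let it oscillate afterwards between $t_\tau$ and $t_\tau^+$ with slopes $\pm1$. The map
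\[
g_\tau=(x\circ q,\ \zeta_\tau\circ h):\tau\to\R^2
\]
is piecewise isometric and equals $(x,0)$ on $\partial\tau$. Since $t_\tau^+<\mu s_0$, over every branch we have:
\begin{equation}\label{upper}
\zeta_\tau\circ h\leq\min\{\mu s,\ t_\tau^+\}.
\end{equation}

For an ordinary face we also reduce the slope at each corner. Let $\xi_\tau$ be the identity on $[0,2\theta_\tau]$, and let it oscillate afterwards between $\theta_\tau$ and $2\theta_\tau$ with slopes $\pm1$. Use polar coordinates $(\rho,\varphi)$ about $(x_b,0)$. On the preimage of the branch of a corner over $b$, compose $g_\tau$ with the flat folding:
\begin{equation}\label{sink}
(\rho,\varphi)\mapsto(\rho,\xi_\tau(\varphi)).
\end{equation}
By (\ref{par}), this affects only points with $s<r/4$. It does not affect the edges.

We define $f$ on each black face as the map just obtained, and on each white face as its reflection in the $x$-axis. These maps agree on the edges, so $f$ is a flat folding of $Y$. It sends all edges into the $x$-axis, and its image has diameter $O(t)$. It remains to prove that $f$ is non-crossing.

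\section{Proof of Theorem \ref{main}. Step 5: separating the layers}

The coordinate $z$ can be rescaled at the end. It therefore suffices to find, for every small $\delta>0$, an embedding $F:Y\to\R^3$ whose $(x,y)$-part differs from $f$ by $O(\delta)$. Constants may depend on everything chosen so far.

Let $Y^\delta$ and $\tau^\delta$ be obtained by deleting the set $q^{-1}\{s<\delta\}$ at every corner. The deleted neighborhood of a vertex $v$ is a cone. Its boundary $\Lambda_v$ is a connected graph, by Lemma \ref{base} (i). Let $D_\tau^\delta$ and $N_{\tau,b}^\delta$ be obtained by deleting the strips of width $\delta$ along the gate segments in their boundaries.

\begin{lemma}\label{param}
Let $X$ be a closed disk, $D\subset\Pi$ a polygonal disk, and $q:X\to T(D)$ a continuous map whose generic fibers are arcs meeting $\partial X$ exactly in their endpoints. Let $\Psi:\partial X\to\partial D$ be a homeomorphism with $\psi\circ\Psi=q$. Then, for every $\varepsilon>0$, it extends to a homeomorphism $\Psi:X\to D$ with $d(\psi\circ\Psi,q)<\varepsilon$.
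\end{lemma}

\begin{proof}
Choose finitely many generic points which cut $T(D)$ into parts of diameter less than $\varepsilon$. Their preimages under $q$ and $\psi$ are two systems of disjoint crosscuts, whose endpoints correspond under $\Psi$. Extend $\Psi$ first over the crosscuts and then over the complementary disks. Two corresponding disks contain corresponding boundary arcs, so $q$ and $\psi$ map them into the same part of the tree.
\end{proof}

For a large constant $C$, let $Q_b$ be the box in which $x_b\leq x\leq x_b+\delta$, $|y|\leq C\delta$, and $z$ ranges over the gate of $b$.

\begin{lemma}\label{trunc}
For small $\delta$, there is an embedding $F:Y^\delta\to\R^3$ whose $(x,y)$-part differs from $f$ by $O(\delta)$. Its image meets $Q_b$ exactly in the graphs $F(\Lambda_v)$ with $v$ over $b$. These lie in the interior of the side $x=x_b+\delta$ of $Q_b$.
\end{lemma}

\begin{proof}
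Black faces will lie in $y\geq0$ and white faces in $y\leq0$. We describe a point by its projection to $\Pi$ and its height.

\smallskip
\emph{Step 1. A single face.} Define $\ell$ on $T_\tau$ by $\ell=\min\{\mu s,t_\tau\}$ on each branch, and $\ell=t_\tau$ elsewhere. We also need a continuous function $\chi=\chi_\tau:T_\tau\to[1,4]$, whose role is to break ties between equal slopes. It equals $1$, except on the branches of thin faces. There we require:
\begin{equation}\label{chi}
\begin{aligned}
\chi&=1+\frac{\max\{r_{\tau,b}-s,\,0\}}{r_b}&&\text{at a special corner},\\
\chi&=5-\frac{t_\tau}t&&\text{at a regular corner, for } s\leq(1+\kappa)r_b.
\end{aligned}
\end{equation}
The first expression is less than $3$, and the second is greater than $3$.

Put $\lambda=(1-\delta\chi)\ell$. Divide $\tau^\delta$ into the \emph{walls} $\{h\leq\lambda\circ q\}$ and the \emph{roof} $\{h\geq\lambda\circ q\}$. The walls are three strips along the edges, formed by initial parts of the perpendiculars. We place each wall point at height $h$, over the strand point given by its foot.

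The roof is a disk on which the generic fibers of $q$ are arcs. Cut it along the fibers over the mouths. Lemma \ref{param}, with $\varepsilon=\delta^3$, maps the resulting parts homeomorphically onto $D_\tau^\delta$ and the notches $N_{\tau,b}^\delta$. We choose these maps $\Psi$ to agree with each other and with the projections of the walls. A roof point $p$ is placed over $\Psi(p)$, at the height:
\[
\big(1-\delta\chi(q(p))\big)\max\big\{\ell(q(p)),\ \zeta_\tau(h(p))\big\}.
\]
This defines a continuous map on $\tau^\delta$, whose $x$-coordinate and height differ from $g_\tau$ by $O(\delta)$. By (\ref{upper}):
\begin{equation}\label{hts}
\begin{aligned}
&\text{the roof has height at least }(1-\delta\chi)\ell;\\
&\text{all heights are at most }t_\tau^+,\text{ and over a branch at most }(1-\delta\chi)\mu s.
\end{aligned}
\end{equation}

The map is injective. Only the points over a notch need checking. The notch roof has height $\lambda$, and the adjacent walls have height at most $\lambda$. This function increases strictly with $s$, and reaches $(1-\delta)t_\tau$ at the mouth. The roof over $D_\tau^\delta$ has height at least $(1-\delta)t_\tau$ above the whole notch. So the two parts meet only along the cut where they are joined.

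\smallskip
\emph{Step 2. Corners of ordinary faces.} We now imitate the folding (\ref{sink}). Near a corner over $b$, the region $D_\tau^\delta$ is a rectangle given by $\delta\leq s\leq r_b/2$ and $z\in I$, where $s=x-x_b$. Over it, let $\varphi=\arctan(|y|/s)$, and write $\theta=\theta_\tau$. Choose an embedding
\[
[0,\pi/2]\times I\to[0,3\theta]\times I,\qquad(\varphi,z)\mapsto(\varphi',z'),
\]
which is the identity for $\varphi\leq\theta$, and satisfies $\varphi'>\theta$ and $|\varphi'-\xi_\tau(\varphi)|<\delta$ otherwise. To obtain it, narrow the strip just after $\varphi=\theta$ and lead it along a thin zigzag. Apply to the part of the face over the rectangle the map:
\[
(s,\varphi,z)\mapsto\Big(\delta+(s-\delta)\frac{\cos\varphi'}{\cos\varphi},\ \varphi',\ z'\Big).
\]
This map is injective. It fixes the points with $\varphi\leq\theta$, and preserves each of the conditions $\varphi>\theta$, $s=\delta$ and $s>\delta$. By (\ref{par}), the points of the face which move have $s<r/2$ both before and after the move. The face thus remains embedded, and it still lies over $D_\tau^\delta$.

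On the face we have $\tan\varphi\leq2\mu$, so the map differs from (\ref{sink}) by $O(\delta)$. Every face now approximates $f$ within $O(\delta)$. An ordinary face has heights at most $t_\tau^++O(\delta)$, and it satisfies $\varphi\leq3\theta_\tau$ over the regions between its stubs.

\smallskip
\emph{Step 3. Two faces of the same color.} By a \emph{piece} we mean the image of the roof assigned to one of the regions $D_\tau^\delta$, $N_{\tau,b}^\delta$, together with the adjacent walls. Its \emph{top} consists of the roof and the closure of the part moved in Step 2. The rest of the piece lies over its strands.

Suppose that the regions of two pieces of different faces overlap. We claim that one piece, called the lower one, misses the top of the other. Moreover, its region meets the strands of the other only along edges common to both faces. In each case below, this second assertion follows from Lemma \ref{pos}, which also shows that the list is complete. The gaps between heights will be at least of order $\delta^2$, so the error $\delta^3$ in $\Psi$ does not matter.

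\smallskip
(a) \emph{$\sigma$ is inner to $\tau$, and both are ordinary.} A point in the top of $\tau$ either has height at least $(1-\delta)t_\tau$, or lies over a corner rectangle and has $\varphi\geq\theta_\tau$. Since $t_\sigma^+<t_\tau$ and $3\theta_\sigma<\theta_\tau$, it does not belong to the image of $\sigma$.

(b) \emph{$\sigma$ is inner to $\tau$, both are thin, and the regions are $D_\sigma^\delta\subset D_\tau^\delta$.} Where $\ell=t_\tau$, we use (\ref{hts}) and $t_\sigma^+<(1-4\delta)t_\tau$. The remaining points lie near regular corners. There the two faces have the same $\mu$, and $\chi_\sigma>\chi_\tau$ by (\ref{chi}). So (\ref{hts}) again places $\sigma$ below the roof of $\tau$.

(c) \emph{$\sigma$ is inner to $\tau$, both lie over $\Delta_b$, and a notch is involved.} Over their common part, the two notch roofs have heights $(1-\delta\chi)\mu s$ with the same $\mu$. Since $r_{\tau,b}>r_{\sigma,b}$, we have $\chi_\tau>\chi_\sigma$ there. Together with Step 1 and (b), this orders the pieces by increasing height as:
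\[
N_{\tau,b}^\delta,\quad N_{\sigma,b}^\delta,\quad D_\sigma^\delta,\quad D_\tau^\delta.
\]
The first piece leaves the next two through the mouth of $\sigma$, where there is no wall.

(d) \emph{$\tau$ lies over $\Delta_b$, and $\sigma$ has a regular corner over $b$.} The notch roof of $\tau$ has height at least $(1-3\delta)\mu s$. If $\sigma$ is ordinary, its heights are at most $as/2\leq\mu s/2$, by (\ref{par}). If $\sigma$ is thin, it has the same $\mu$ by Lemma \ref{base} (iv), and $\chi_\sigma>3$. In both cases $\sigma$ passes below the notch roof, hence below both roofs of $\tau$. It leaves through the mouth.

\smallskip
\emph{Step 4. Separating the walls.} By Step 3, faces of the same color can meet only over a common strand. Move each face by a homeomorphism of $\Pi$, extended so as to preserve $y$, which shifts its three strands to nearby parallel arcs. Shift them to the black side for a black face, and to the white side for a white face. Among the faces of one color sharing an edge, shift inner ones farther. Near the gates, preserve the lines $x=x_b+\delta$.

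If the shifts are small enough, the disjoint compact sets of Step 3 remain disjoint. The region of each lower piece now avoids the strands of the upper piece. Hence the faces of each color are pairwise disjoint.

Translate the black faces by a small $\eta>0$ in $y$, and the white faces by $-\eta$. Join each original strand to each of its shifted copies by a ruled band. Over a thin product neighborhood of the strand, the bands form the product of the strand with a star of segments. They therefore meet only along the strand, and bands of different strands are disjoint. Absorb the bands into the faces by reparametrizing arbitrarily thin collars of the edges. This gives the embedding $F$.

By construction, the graphs $F(\Lambda_v)$ lie in the side $x=x_b+\delta$ of $Q_b$. The only other points which project to $Q_b\cap\Pi$ belong to roofs of faces over $\Delta_b$. They have height at least $(1-\delta)t>C\delta$.
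\end{proof}

It remains to extend $F$ over the deleted cones, inside the boxes $Q_b$. The graphs $F(\Lambda_v)$ in the side of $Q_b$ are disjoint and connected. Hence one of them has no other graph in its bounded complementary regions. It lies in a closed disk $U$ which misses the other graphs. Identifying $U$ with a round disk, we cone off this graph inside the product of $U$ with the interval $x_b+\delta/2\leq x\leq x_b+\delta$.

Prolong the other graphs parallel to the $x$-axis as far as $x=x_b+\delta/3$, and repeat the procedure in the remaining part of the box. A cone with a collar attached is again a cone. After finitely many repetitions we obtain an embedding of all of $Y$. On the deleted neighborhoods, both $f$ and the $(x,y)$-part of $F$ lie within $O(\delta)$ of $(x_b,0)$. This proves Theorem \ref{main}. \qed

\section{Discussion}

Theorem \ref{main} shows that junctions create no metric obstruction to flattening. The original embedding enters the proof only through Lemma \ref{base}. The lengths of the edges are absorbed by the zigzags, and the angles at the vertices by the folds (\ref{sink}). The thin faces supply, at each vertex, the one sector which has to wrap around all the others.

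We have constructed a folded state, and not a motion leading to it. Whether every complex in $\R^3$ can be flattened continuously is not settled here, and we have made no attempt to economize on creases. The corresponding question for $n$-dimensional complexes in $\R^{n+1}$ is also left open. Our argument does not extend to it directly, because Lemma \ref{fill} uses the fact that a chord separates a polygon.

\end{document}
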